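\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bQ}{{\mathbf Q}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\SH}{{\mathcal{SH}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cofib}{\operatorname{cofib}}
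\newcommand{\tfib}{\operatorname{tfib}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Equivariant $K$-theory and $\A^1$-weak equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear algebraic groups whose completed equivariant
$K$-theory is invariant under all equivariant maps that are $\A^1$-weak
equivalences. Over an algebraically closed field of characteristic zero,
these are exactly the connected groups. For each prime $p$, we construct
an $\A^1$-contractible smooth affine hypersurface with an action of
$\mu_p$ whose fixed locus is an affine space, but whose equivariant
Grothendieck group has an extra summand $\Z/p$ that survives completion.
\end{abstract}

\maketitle

\section{Introduction}
The Atiyah--Segal theorem says that after completion, equivariant
topological $K$-theory is blind to equivariant maps which are homotopy
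equivalences of the underlying spaces. The purpose of this paper is to
decide when the same holds in algebraic geometry.

\subsection{The topological statement}
Let $G$ be a compact Lie group with representation ring $R(G)$ and
augmentation ideal $I_G$. Suppose that a $G$-map $f\colon X\to Y$ of
finite $G$-CW complexes is a homotopy equivalence when the action is
forgotten. Then $f$ gives an equivalence $X_G\to Y_G$ of Borel spaces.
By \cite{AS}, it therefore induces an isomorphism on the $I_G$-adic
completions of equivariant $K$-theory. In particular, the completed
equivariant $K$-theory of a contractible finite $G$-complex is
$\wh{R(G)}$.

\subsection{The algebraic question}
Now let $G$ be a linear algebraic group, and let $f\colon X\to Y$ be an
equivariant map of smooth $G$-schemes which is an $\A^1$-weak equivalence
in the sense of Morel and Voevodsky \cite{MV}. We write $\wh{K^G_0(X)}$
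for the $I_G$-adic completion of the equivariant Grothendieck group. Is
\begin{equation}\label{eqn:question}
f^*\colon \wh{K^G_0(Y)}\longrightarrow \wh{K^G_0(X)}
\end{equation}
an isomorphism?

This question is one of the motivations of Krishna's work on the
completion problem \cite[\S 1.2]{Kr}, and a positive answer for all $G$
is asserted in \cite[Corollary~1.4]{Kr}. The interest of such a statement
is that it would allow one to use a group action to prove that a variety
is not $\A^1$-contractible. This possibility was examined by Hoyois,
Krishna and {\O}stv{\ae}r \cite{HKO} in connection with the
Koras--Russell threefolds.

The best results known to us are those of Krishna and Nath
\cite[Corollary~1.3]{KN}, which concern the derived completion of the
$K$-theory spectrum. They prove invariance when $G$ is special. For
arbitrary $G$ they prove it with rational coefficients, and with finite
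coefficients after inverting the Bott element. In the other direction,
Herrmann \cite{He} observed that equivariant $K$-theory lacks descent for
the topology in which equivalences are detected on fixed loci. That
observation concerns \v{C}ech nerves of coverings, and does not give a
counterexample among schemes.

\subsection{The main results}
Throughout the paper, $k$ is an algebraically closed field of
characteristic zero and all schemes are quasi-projective over their
ground field. Our answer to the question is as follows.

\begin{thm}\label{thm:main}
For a linear algebraic group $G$ over $k$, the following are equivalent.
\begin{enumerate}
\item $G$ is connected.
\item The map \eqref{eqn:question} is an isomorphism for every
equivariant map $f$ of smooth $G$-schemes which is an $\A^1$-weak
equivalence.
\item The map $\wh{R(G)}\to\wh{K^G_0(X)}$ is surjective for every smooth
affine $G$-scheme $X$ which is $\A^1$-contractible.
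\end{enumerate}
\end{thm}

Thus \cite[Corollary~1.4]{Kr} fails for every disconnected group, and in
particular for every non-trivial finite group. The implication
$(1)\Rightarrow(2)$ is a short reduction to tori by known methods. The
substance of the theorem is the construction of counterexamples. For a
group of prime order they have a strong form: invariance fails even if
one also asks for an equivalence on the fixed loci.

\begin{thm}\label{thm:example}
Let $p$ be a prime and $G=\mu_p$. There is a smooth $G$-invariant
hypersurface $X$ in a representation of $G$ over $k$ such that
\begin{enumerate}
\item $X$ is $\A^1$-contractible;
\item the fixed locus $X^G$ is isomorphic to an affine space;
\item $K^G_0(X)\simeq R(G)\oplus\Z/p$ as $R(G)$-modules, where $I_G$
annihilates $\Z/p$. In particular,
$\wh{K^G_0(X)}\simeq\wh{R(G)}\oplus\Z/p$.
\end{enumerate}
\end{thm}

When $k=\C$, conditions (1) and (2) imply that $X(\C)$ is
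\emph{equivariantly} contractible. So the extra class is invisible to
equivariant topology. It comes from the failure of Galois descent for
$\A^1$-contractibility, which may be of independent interest.

\begin{thm}\label{thm:form}
Let $p$ be a prime, $F=k(t)$ and $L=F(t^{1/p})$. There is a smooth affine
hypersurface $V$ over $F$ such that $V_L$ is $\A^1$-contractible and
$K_0(V)\simeq\Z\oplus\Z/p$. In particular, $V$ is not
$\A^1$-contractible.
\end{thm}

Twisted forms are the only obstacle. We show in
Proposition~\ref{prop:twists} that \eqref{eqn:question} is an isomorphism,
for any $G$, as soon as all twists of $f$ by $G$-torsors over fields are
$\A^1$-weak equivalences.

We do not know whether the variety $X$ of Theorem~\ref{thm:example} can
be taken to be an affine space, and our proof gives no bound on its
dimension.

\subsection{An outline of the paper}
The idea is to realize geometrically the complex
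\begin{equation}\label{eqn:four}
\Z\xrightarrow{\ \mathrm{norm}\ }\Z[\Gamma]\xrightarrow{\ 1-g\ }
\Z[\Gamma]\xrightarrow{\ \mathrm{aug}\ }\Z,
\qquad \Gamma=\langle g\rangle=\operatorname{Gal}(L/F).
\end{equation}
It is well known that this exact complex defines a non-zero Artin motive
over $F$, which becomes zero over $L$. We have to lift it to the stable
homotopy category and then find a smooth scheme with that homotopy type,
up to harmless factors. This must be done with control of the simplicial
shifts, so that the resulting class lies in $K_0$ and not in a higher
$K$-group.

After recalling our tools in \S\ref{sec:review}, we prove the positive
results in \S\ref{sec:positive}. In \S\ref{sec:models} we replace any
commutative cube of smooth affine schemes by a single hypersurface. In
\S\ref{sec:admissible} we show that the spectra so obtained are closed
under taking fibers of maps to suitable spheres. We realize
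\eqref{eqn:four} and prove Theorem~\ref{thm:form} in \S\ref{sec:forms}.
Theorems~\ref{thm:example} and~\ref{thm:main} are proved in
\S\ref{sec:failure}.

\section{Review of $\A^1$-homotopy theory}\label{sec:review}

\subsection{Notations and conventions}
Let $F$ be a field containing $k$. We regard the stable motivic homotopy
category $\SH(F)$ as a stable $\infty$-category, with unit $\one$ and
shift $[1]$. We set $\T=(\P^1,\infty)$, so that
$\Sigma^\infty(\G_m,1)\simeq\T[-1]$. For a smooth $F$-scheme $X$, we put
\[
[X]=\Sigma^\infty X_+,\qquad \wt X=\fib([X]\to\one).
\]
A rational point $x$ identifies $\wt X$ with $\Sigma^\infty(X,x)$.

For $N\in\SH(F)$, we let $K_i(N)$ be the group of maps from $N[i]$ to the
spectrum representing $K$-theory \cite{Vo}. Then $K_i([X])=K_i(X)$, which
vanishes for $i<0$, and $K_i(\T\wedge N)\simeq K_i(N)$. For equivariant
$K$-theory we use Thomason's theorems on localization and on homotopy
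invariance for torsors under vector bundles \cite{Th1}.

\subsection{Results that we use}\label{subsec:facts}
We shall refer to the following statements by their letters.

\smallskip
(A) \emph{Purity} \cite[Theorem~3.2.23]{MV}. If $Z\subset X$ is a closed
immersion of smooth schemes, then $X/(X\setminus Z)$ is equivalent to the
Thom space of the normal bundle. The equivalence is obtained by
deformation to the normal cone, so it is functorial for maps $X'\to X$
transverse to $Z$.

\smallskip
(B) \emph{Compactness and continuity} \cite{Vo}, \cite[\S 4.3]{CD}. If
$A$ is a simplicial suspension of a pointed smooth scheme and $A'$ is a
pointed motivic space, then the group of stable maps from $A$ to $A'$ is
the colimit over $m$ of the sets of pointed $\A^1$-homotopy classes
$\T^m\wedge A\to\T^m\wedge A'$. In particular, if $X$ is pointed and
$\wt X=0$, then $\T^m\wedge X$ is $\A^1$-contractible for $m\gg0$. A map
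of smooth schemes over an integral variety $B$ which is a stable
equivalence at the generic point is an equivalence in $\SH(U)$ for some
dense open $U\subset B$.

\smallskip
(C) \emph{Suspensions} \cite{ADO}. If $X=\{P=0\}\subset\A^n$ is a pointed
smooth hypersurface, then the smooth hypersurface
$\{P=uv\}\subset\A^{n+2}$ is $\A^1$-weakly equivalent to $\T\wedge X$.

\smallskip
(D) \emph{Quadrics} \cite{ADF}, \cite[\S\S 3.1, 3.3, 4.2]{AHW}. Let
$n\ge2$. The quadric
\[
Q_{2n}=\Big\{\sum_{i=1}^n u_iv_i=z(1-z)\Big\}\simeq SO_{2n+1}/SO_{2n}
\]
is $\A^1$-weakly equivalent to $\T^n$, and $SO_{2n+1}\to Q_{2n}$ is
Zariski locally trivial. Let $X$ be smooth and affine. Then the
simplicial set $Q_{2n}(X\times\Delta^\bullet)$ computes the space of maps
from $X$ to $Q_{2n}$ in the $\A^1$-homotopy category. Moreover, every
Nisnevich locally trivial $SO_{2n}$-torsor on $X\times\A^m$ is pulled
back from $X$.

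\smallskip
(E) \emph{The first two stems} \cite{Mo}, \cite{RSO}. The endomorphism
ring of $\one$ is the Grothendieck--Witt ring $GW(F)$. Since $-1$ is a
square in $F$, its elements of rank zero are nilpotent. The group
$\pi_{1,0}(\one)$ of maps $\one\to\one[-1]$ fits into an exact sequence
\[
0\to K^M_2(F)/24\to\pi_{1,0}(\one)\to F^\times/2\oplus\Z/2\to0 .
\]

\subsection{Cubes}
An \emph{$m$-cube} is a commutative diagram indexed by the ordered set
$\{0<1\}^m$. The total fiber of a cube of spectra is the fiber of the map
from its initial vertex to the limit of the other vertices. It can be
computed by taking fibers in one direction at a time, and it is the total
cofiber shifted by $[-m]$. For a cube $\bX=(X_J)$ of smooth schemes, we
write $\tfib(\bX)$ for the total fiber of the spectra $[X_J]$. The product
of an $m$-cube and an $m'$-cube is an $(m+m')$-cube, and
$\tfib(\bX\times\bY)\simeq\tfib(\bX)\wedge\tfib(\bY)$.

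\section{The invariance theorem}\label{sec:positive}

\subsection{Connected groups}
We follow the reduction to a torus used in \cite[\S 7]{Kr}. For a torus,
the spectrum level analogue of the next result is contained in
\cite[Corollary~1.3]{KN}.

\begin{prop}\label{prop:connected}
Let $G$ be connected and let $f\colon X\to Y$ be an equivariant map of
smooth $G$-schemes which is an $\A^1$-weak equivalence. Then
\eqref{eqn:question} is an isomorphism.
\end{prop}
\begin{proof}
Let $T\subset G$ be a maximal torus. Push-forward along the flag variety
gives an $R(G)$-linear retraction of $K^G_0(X)\to K^T_0(X)$, natural in
$X$ \cite[Theorem~1.13]{Th2}. The $I_G$-adic and $I_T$-adic topologies on
$R(T)$ agree \cite[Corollary~6.1]{EG}. We may therefore assume that
$G=T=\G_m^r$.

Let $\chi_1,\dots,\chi_r$ be the coordinate characters and let
$U_i=(\A^i\setminus\{0\})^r$. Applying localization to one factor at a
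time gives
\[
K^T_0(X)\big/\big((1-\chi_1)^i,\dots,(1-\chi_r)^i\big)\simeq
K_0(X\times^TU_i),
\]
and $\wh{K^T_0(X)}$ is the limit of these groups. The map
$X\times^TU_i\to Y\times^TU_i$ has the form $f\times\mathrm{id}$ Zariski
locally on $(\P^{i-1})^r$. By Mayer--Vietoris, it induces an equivalence
on $K$-theory.
\end{proof}

\subsection{Twisted forms}
For a map $f\colon X\to Y$ of smooth schemes over a field, let $K(f)$
denote the cofiber of $f^*\colon K(Y)\to K(X)$.

\begin{lem}\label{lem:fibers}
Let $B$ be a smooth irreducible $k$-scheme with generic point $\eta$, and
let $f$ be a map of smooth $B$-schemes. If $K(f_b)=0$ for every point
$b\ne\eta$ of $B$, then $K(f)\simeq K(f_\eta)$.
\end{lem}
\begin{proof}
We use induction on $\dim B$. By the inductive hypothesis, $K(f_Z)=0$ for
every smooth locally closed $Z\subset B$ of smaller dimension. If such a
$Z$ is closed in an open subset $U$, localization gives a cofiber
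sequence $K(f_Z)\to K(f_U)\to K(f_{U\setminus Z})$. Removing smooth strata
one at a time, we get $K(f)\simeq K(f_U)$ for every dense open $U$. Now
pass to the colimit over $U$.
\end{proof}

\begin{prop}\label{prop:twists}
Let $G$ be any linear algebraic group and let $f$ be an equivariant map
of smooth $G$-schemes. Suppose that the twist of $f$ by each $G$-torsor
over each field extension of $k$ is an $\A^1$-weak equivalence. Then
\eqref{eqn:question} is an isomorphism.
\end{prop}
\begin{proof}
Let $U_i\to U_i/G$ be the torsors of an admissible gadget
\cite[\S 3.1]{Kr}. Then
$\wh{K^G_0(X)}\simeq\varprojlim_iK_0(X\times^GU_i)$; see
\cite[Theorem~2.1]{EG} and \cite[\S 9]{Kr}. The fibers of
$X\times^GU_i\to Y\times^GU_i$ over the points of $U_i/G$ are twists of
$f$, so Lemma~\ref{lem:fibers} applies.
\end{proof}

\section{Hypersurface models for cubes}\label{sec:models}
In this section and the next, $F$ is any field containing $k$.

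\subsection{A basic construction}
The following is a variant of the affine modifications of Kaliman and
Zaidenberg \cite{KZ}. Computations of the same kind appear in \cite{DPO}
and \cite{ADO}.

\begin{lem}\label{lem:basic}
Let $Y$ be a smooth closed subscheme of an affine space $A$, whose normal
bundle is trivialized and has rank $c\ge1$. Let $f_1,\dots,f_l$ be any
generators of its ideal. Let $s$ be a function on $A$ such that
$d(s|_Y)$ vanishes nowhere on $Y_0=Y\cap\{s=0\}$. Put
\[
V=\{s=f_1w_1+\dots+f_lw_l\}\subset A\times\A^l
\]
and let $\pi\colon V\to A$ be the projection.
\begin{enumerate}
\item $V$ is smooth and has a rational point. The map $\pi$ is transverse
to $Y$, and $\pi^{-1}(Y)=Y_0\times\A^l$. Over $A\setminus Y$, the map
$\pi$ is a torsor under a vector bundle.
\item $\wt V\simeq\T^c\wedge\fib([Y_0]\to[Y])$.
\end{enumerate}
\end{lem}
\begin{proof}
Over $A\setminus Y$ the row $(f_1,\dots,f_l)$ is unimodular, so $V$ is a
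torsor under its kernel there. This also gives a rational point, as $F$
is infinite. The description of $\pi^{-1}(Y)$ is clear. At a point of
$Y_0$, choose a vector tangent to $Y$ on which $ds=1$. At any point of
$V$ above it, the differential of $s-\sum f_jw_j$ takes the value $1$ on
this vector. Hence $V$ is smooth there. Moreover, any tangent vector of
$A$ lifts to $V$ after adding a multiple of this vector, which proves
transversality.

The map $V\setminus\pi^{-1}(Y)\to A\setminus Y$ is an $\A^1$-weak
equivalence. By (A), the fiber of $[V]\to[A]\simeq\one$ is therefore the
fiber of the map of Thom spaces
$\T^c\wedge[Y_0\times\A^l]\to\T^c\wedge[Y]$.
\end{proof}

\subsection{Cubes over an affine space}
Let $s_1,\dots,s_r$ be the coordinates on $\A^r$. The \emph{faces} of
$\A^r$ are the subspaces obtained by setting some of the $s_i$ equal to
zero. With their inclusions, they form an $r$-cube. Given an $m$-cube
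$\bX$ of smooth affine $\A^r$-schemes, its restrictions to the faces form
an $(m+r)$-cube of smooth affine $F$-schemes. We denote the total fiber
of this cube by $N(\bX/\A^r)$. The next lemma converts a direction of the
cube into a coordinate of the base.

\begin{lem}\label{lem:deform}
Let $\bX$ be an $m$-cube of smooth affine $\A^r$-schemes with $m\ge1$.
There is an $(m-1)$-cube $\mathbf D$ of smooth affine $\A^{r+1}$-schemes
such that
\[
N(\mathbf D/\A^{r+1})\simeq N(\bX/\A^r)\wedge[\G_m].
\]
\end{lem}
\begin{proof}
View $\bX$ as a map of $(m-1)$-cubes $X_J\to Y_J$. Embed each $X_J$ as a
closed subscheme of an affine space $A_J$. Replace $Y_J$ by
$Y_J\times\prod_{J'\ge J}A_{J'}$, using projections as transition maps on
the new factors and the maps $X_J\to X_{J'}\subset A_{J'}$. This does not
change $N(\bX/\A^r)$, and makes each $X_J\to Y_J$ a closed immersion.

For a closed immersion $X\subset Y$ of smooth affine $\A^r$-schemes with
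ideal $I$, consider the deformation space
\[
D=\Spec\big(\sO(Y)[s,s^{-1}I]\big)\longrightarrow Y\times\A^1 .
\]
It is smooth over $\A^r\times\A^1$, and its formation commutes with
restriction to the faces of $\A^r$. Indeed, \'etale locally $X\subset Y$
is a linear inclusion of affine spaces over $\A^r$. It is functorial for
all maps of pairs. The fiber $D_0$ at $s=0$ is the normal bundle of $X$,
and $D\to Y\times\A^1$ is an isomorphism where $s\ne0$.

Set $M=\fib([X]\to[Y])$, which is also $\fib([D_0]\to[Y])$, and set
$M'=\fib([D_0]\to[D])$. Purity for the divisors $\{s=0\}$ in $D$ and in
$Y\times\A^1$ gives $\fib([D]\to[Y])\simeq\T\wedge M$. The composite
$D_0\to D\to Y$ thus yields a fiber sequence
\begin{equation}\label{eqn:deform}
M'\longrightarrow M\longrightarrow\T\wedge M .
\end{equation}
Now $D$ contains $X\times\A^1$, and $X\times\{0\}$ is the zero section of
$D_0$. Hence $M'\simeq\fib([X\times\A^1]\to[D])$. The inclusion of the
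pair $(Y,X)$ as the fiber of $(D,X\times\A^1)$ at $s=1$ is then a section
of $M'\to M$. It follows from \eqref{eqn:deform} that
\[
M'\simeq M\oplus(\T\wedge M)[-1]\simeq M\wedge[\G_m].
\]
All these identifications are functorial for maps of pairs and for
inclusions of faces, since the induced maps of deformation spaces are
maps over $\A^1$ and so are transverse to $\{s=0\}$. We take $\mathbf D$
to be the cube of deformation spaces of $X_J\subset Y_J$, with
$s_{r+1}=s$, and pass to total fibers.
\end{proof}

We next remove the coordinates of the base.

\begin{lem}\label{lem:remove}
Let $Y$ be a smooth affine $\A^r$-scheme with $r\ge1$. There are an
integer $c$ and a hypersurface $V\subset\A^{r-1}\times\A^n$, which is
smooth over $\A^{r-1}$ and has a rational point, such that
\[
\T^c\wedge N(Y/\A^r)\simeq
\begin{cases}
N(V/\A^{r-1}) & \text{if } r\ge2,\\
\wt V & \text{if } r=1.
\end{cases}
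\]
\end{lem}
\begin{proof}
After replacing $Y$ by the total space of a vector bundle, we may assume
that its relative tangent bundle over $\A^r$ is trivial of constant rank.
Embed $Y$ in $A=\A^r\times\A^a$ over $\A^r$. The normal bundle is stably
trivial, so it becomes trivial of some rank $c\ge1$ when $a$ is
increased. Apply Lemma~\ref{lem:basic} with $s=s_r$.

Since $Y$ is smooth over $\A^r$, the tangent vector in the proof of that
lemma can be chosen to lift $\partial/\partial s_r$. Hence $V$ is smooth
over $\A^{r-1}$, and the lemma applies over each face of $\A^{r-1}$, with
the restricted trivialization of the normal bundle. The inclusions of
faces are transverse to $Y$, so the resulting equivalences form a map of
cubes. Taking total fibers gives
\[
\fib\big(N(V/\A^{r-1})\to N(A/\A^{r-1})\big)\simeq\T^c\wedge N(Y/\A^r).
\]
Finally, $N(A/\A^{r-1})$ is zero if $r\ge2$ and is $\one$ if $r=1$.
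\end{proof}

Applying Lemma~\ref{lem:deform} $m$ times, and then
Lemma~\ref{lem:remove} $m$ times, we obtain the main result of this
section.

\begin{thm}\label{thm:model}
Let $\bX$ be an $m$-cube of smooth affine $F$-schemes with $m\ge1$. There
are an integer $c$ and a pointed smooth affine hypersurface $V$ over $F$
such that
\[
\wt V\simeq\T^c\wedge\tfib(\bX)\wedge[\G_m^m].
\]
\end{thm}

\section{Admissible spectra}\label{sec:admissible}

\begin{defn}
An object $N\in\SH(F)$ is \emph{admissible} if
$\T^c\wedge N\wedge[\G_m^r]$ is the total fiber of an $m$-cube of smooth
affine $F$-schemes, for some $c\in\Z$, $r\ge0$ and $m\ge1$.
\end{defn}

\begin{prop}\label{prop:admissible}
Let $N$ be admissible. There is a pointed smooth affine hypersurface $V$
with $\wt V\simeq\T^c\wedge N\wedge[\G_m^r]$ for some $c$ and $r$. For any
such $V$, one has $K_0(V)\simeq\Z\oplus K_0(N)$.
\end{prop}
\begin{proof}
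The existence of $V$ follows from Theorem~\ref{thm:model}. We have
\begin{equation}\label{eqn:torus}
[\G_m^r]\simeq\bigoplus_{i=0}^r\big(\T^i[-i]\big)^{\oplus\binom ri}.
\end{equation}
Thus $\T^c\wedge N$ is a retract of $[V]$, so that $K_{-i}(N)=0$ for
$i>0$. Since $K_0(\T^{c+i}\wedge N[-i])\simeq K_{-i}(N)$, only the summand
with $i=0$ contributes to $K_0(\wt V)$.
\end{proof}

In order to produce admissible spectra, we represent stable maps to
spheres by maps of cubes. Let $\Lambda$ be the $1$-cube
$\{0,1\}\to\A^1$. The $j$-cube $\Lambda^j$ has total fiber $\one$. Its
total cofiber is $\A^j/\partial\A^j\simeq S^j$, where $\partial\A^j$ is
the union of the hyperplanes $x_i=0$ and $x_i=1$.

\begin{lem}\label{lem:represent}
Let $V$ be smooth and affine, and let $n\ge2$ and $j\ge1$. Up to sign,
every pointed $\A^1$-homotopy class $S^j\wedge V_+\to Q_{2n}$ is induced
by a morphism $V\times\A^j\to Q_{2n}$ sending $V\times\partial\A^j$ to
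the base point.
\end{lem}
\begin{proof}
By (D), the class is an element of $\pi_j$ of the simplicial set
$Q_{2n}(V\times\Delta^\bullet)$. We claim that this is a Kan complex. Let
$x$ be an $m$-simplex and let $x_0$ be the constant $m$-simplex at its
first vertex. By (D), the $SO_{2n}$-torsors obtained by pulling back
$SO_{2n+1}\to Q_{2n}$ along $x$ and $x_0$ are isomorphic. An isomorphism
between them extends to an automorphism of the trivial
$SO_{2n+1}$-torsor. Hence $x=\gamma x_0$ for some
$\gamma\in SO_{2n+1}(V\times\Delta^m)$. So our simplicial set is a
disjoint union of quotients of a simplicial group by simplicial
subgroups, which proves the claim.

The class is therefore represented by a morphism
$V\times\Delta^j\to Q_{2n}$ sending $V\times\partial\Delta^j$ to the base
point. Compose it with the map $\A^j\to\Delta^j$ given in barycentric
coordinates by
\[
(x_1,\dots,x_j)\mapsto\big(1-x_1,\ x_1(1-x_2),\ \dots,\
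x_1\cdots x_{j-1}(1-x_j),\ x_1\cdots x_j\big).
\]
This carries $\partial\A^j$ into $\partial\Delta^j$. All closed strata of
the two boundaries are affine spaces. Hence the induced map
$\A^j/\partial\A^j\to\Delta^j/\partial\Delta^j$ is the self-map of $S^j$
determined by the map on the posets of strata. The same is true of the
map from the real cube to the real simplex given by this formula, and
that map has degree $\pm1$.
\end{proof}

\begin{thm}\label{thm:kill}
Let $N$ be admissible and let $\alpha\colon N\to\one[-j]$ be a map with
$j\ge1$. Then $\fib(\alpha)$ is admissible, and
$K_0(\fib(\alpha))\simeq K_0(N)$.
\end{thm}
\begin{proof}
The assertion about $K_0$ holds because $K_{-j}(F)=K_{-j-1}(F)=0$.

Choose $V$ as in Proposition~\ref{prop:admissible}. By \eqref{eqn:torus},
the map $\T^c\wedge\alpha\wedge[\G_m^r]$ has finitely many components
\[
\alpha_i\colon\wt V\to\T^{n_i}[-j_i],\qquad j_i\ge1,\quad 1\le i\le l.
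\]
It suffices to show that the fiber of $(\alpha_i)_i$ is, up to a power of
$\T$, the total fiber of a cube of smooth affine schemes. By (C), we may
replace $V$ by a hypersurface equivalent to $\T^m\wedge V$, and $n_i$ by
$n_i+m$. By (B), for $m\gg0$ each $\alpha_i$ is the stabilization of a
pointed class $S^{j_i}\wedge V\to Q_{2n_i}$. Compose this class with
$V_+\to V$, and let $a_i\colon V\times\A^{j_i}\to Q_{2n_i}$ be a
representative given by Lemma~\ref{lem:represent}.

Let $\bQ_i$ be the $j_i$-cube whose terminal vertex is $Q_{2n_i}$ and
whose other vertices are all the base point $\Spec F$. Its total fiber is
$\T^{n_i}[-j_i]$, and $a_i$ defines a map of cubes
$V\times\Lambda^{j_i}\to\bQ_i$. Put $d=j_1+\dots+j_l$ and consider the
$d$-cubes
\[
\bX=V\times\Lambda^d,\qquad \bY_0=\Lambda^d,\qquad
\bY_i=\Lambda^{j_1}\times\dots\times\bQ_i\times\dots\times\Lambda^{j_l},
\]
where $\bQ_i$ replaces the $i$-th factor. There are maps $\bX\to\bY_i$
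for $0\le i\le l$. On total fibers, $\bX\to\bY_0$ induces the structure
map $[V]\to\one$. For $i\ge1$, the map $\bX\to\bY_i$ induces a map whose
restriction to $\wt V$ is $\pm\alpha_i$.

Form the $(l+1)$-cube of $d$-cubes which has $\bX$ at its initial vertex,
$\bY_0,\dots,\bY_l$ at the adjacent vertices, and the constant $d$-cube
$\Spec F$ everywhere else. The constant cube has total fiber zero. Hence
the total fiber of the resulting $(l+1+d)$-cube is
\[
\fib\Big([V]\to\one\oplus\bigoplus_i\T^{n_i}[-j_i]\Big)\simeq
\fib\Big(\wt V\to\bigoplus_i\T^{n_i}[-j_i]\Big),
\]
as required.
\end{proof}

\section{Forms of $\A^1$-contractible schemes}\label{sec:forms}
From now on, $F=k(t)$ and $L=F(\theta)$, where $\theta^p=t$. The
following is our lift of the complex \eqref{eqn:four}.

\begin{prop}\label{prop:N}
There is an admissible $N\in\SH(F)$ such that $N_L=0$ and
$K_0(N)\simeq\Z/p$.
\end{prop}

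We treat the cases $p=2$ and $p>2$ separately.

\subsection{The prime two}
Consider the norm one torus and the quadric
\[
H=\{a^2-tb^2=1\},\qquad Q=\{x^2-ty^2+z^2=1\}.
\]
The torus acts on $Q$ by multiplying $x+\theta y$ by $a+\theta b$. It
fixes the points $P_\pm=(0,0,\pm1)$.

\begin{lem}\label{lem:path}
There is an $F$-morphism $\gamma\colon\A^1\to Q$ with $\gamma(0)=P_+$ and
$\gamma(1)=P_-$.
\end{lem}
\begin{proof}
Put $u=z+\sqrt{-1}\,x$ and $v=z-\sqrt{-1}\,x$. In the coordinates
$(u,v,y)$, we have $Q=\{uv=1+ty^2\}$ and $P_\pm=(\pm1,\pm1,0)$. Let $e_1$
be the action of $\G_a$ given by
\[
e_1(\lambda)(u,v,y)=(u,\ v+2t\lambda y+t\lambda^2u,\ y+\lambda u),
\]
and let $e_2$ be obtained by exchanging $u$ and $v$. As $-1$ is a square,
there are $y_1,y_2\in F$ with $y_1^2+y_2^2=-2/t$. The element
$v_1=1+ty_1^2$ is non-zero because $t$ is not a square, and
$1+ty_2^2=-v_1$. For suitable $\lambda_i\in F$, we thus have
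\[
(1,1,0)\xrightarrow{e_1(\lambda_1)}(1,v_1,y_1)
\xrightarrow{e_2(\lambda_2)}(-1,v_1,y_2)
\xrightarrow{e_1(\lambda_3)}(-1,-1,0).
\]
Take $\gamma(s)=e_1(\lambda_3s)e_2(\lambda_2s)e_1(\lambda_1s)P_+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:N} for $p=2$]
Let $\phi(h,s)=h\cdot\gamma(s)$, and let $N$ be the total fiber of the
commutative square
\[
\xymatrix{
H\times\{0,1\}\ar[r]\ar[d] & H\times\A^1\ar[d]^{\phi}\\
\{0,1\}\ar[r]^-{\gamma} & Q.}
\]
It is admissible by definition. The square gives a map $\bar\phi$ from
the unreduced suspension of $H$ to $Q$, and hence a fiber sequence
$N\to\wt H\to\wt Q[-1]$. The negative $K$-groups of $Q$ vanish, and $H$
is the complement in $\P^1$ of a point of degree two. Therefore
$K_0(N)\simeq K_0(\wt H)\simeq\Pic(H)\simeq\Z/2$.

Over $L$, we have $H=\G_m$, and the formula
$[x+\theta y:1-z]=[1+z:x-\theta y]$ defines an $\A^1$-bundle $Q\to\P^1$.
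It is equivariant for the standard action of $\G_m$ on $\P^1$, and sends
$P_\pm$ to the two fixed points. So $\bar\phi_L$ stabilizes to an
endomorphism of $\T$, that is, to an element of $GW(L)$. Its rank is the
class of $\bar\phi^*\sO(1)$ in the Picard group of the suspension of
$\G_m$, which is $\sO(\G_m)^\times/L^\times\simeq\Z$.

To compute this class, linearize $\sO(1)$. Trivialize $\gamma^*\sO(1)$ on
$\A^1$, and use the action to extend this to a trivialization of
$\phi^*\sO(1)$. At $s=0$ and $s=1$, it differs from a constant
trivialization by the character of $\G_m$ on the corresponding fixed
fiber. The two weights differ by $\pm1$. Thus $\bar\phi_L$ has rank
$\pm1$, and it is invertible by (E). Hence $N_L=0$.
\end{proof}

\subsection{Odd primes}

\begin{proof}[Proof of Proposition~\ref{prop:N} for $p$ odd]
Let $S=\{x^p=t\}\subset\P^1_F$, so that $S\simeq\Spec L$, and let $U$ be
the affine curve $\P^1\setminus S$. Let $g$ be the automorphism
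$x\mapsto\zeta x$, where $\zeta\in k$ is a primitive $p$-th root of unity.
Set
\[
N_0=\T^{-1}\wedge\fib(1-g\colon\wt U\to\wt U).
\]

\emph{Step 1: $N_0$ is admissible and $K_0(N_0)\simeq\Z/p$.}
Consider the square with initial vertex $U\sqcup U$, with the two maps
$(\mathrm{id},\mathrm{id})$ and $(\mathrm{id},g)$ to $U$, and with
terminal vertex $\Spec F$. It maps to the same square formed with
$\Spec F$ in place of $U$. The total fiber of the resulting $3$-cube is
the fiber of the endomorphism
$\left(\begin{smallmatrix}1&1\\1&g\end{smallmatrix}\right)$ of
$\wt U\oplus\wt U$, which is $\T\wedge N_0$. Since $K_{-1}(U)=0$, the
group $K_0(N_0)$ is the cokernel of $1-g$ on $\Pic(U)=\Z/p$. The action
of $g$ on this group is trivial.

\smallskip
\emph{Step 2: a description of $N_0$.}
Put $R=[S]$. The $g$-invariant function $x^p-t$ trivializes the normal
bundle of $S$. So (A) gives a fiber sequence
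\[
\T^{-1}\wedge\wt U\longrightarrow\one\xrightarrow{\ u\ }R,
\]
compatible with the action of $g$, in which
$\one=\T^{-1}\wedge\wt{\P^1}$. Let $\Phi_1$ and $\Phi$ be the fibers of
$1-g$ on $\one$ and on $R$, respectively. We obtain a fiber sequence
\[
N_0\longrightarrow\Phi_1\xrightarrow{\ \bar u\ }\Phi .
\]
The element $g\in PGL_2(k)$ is a product of elementary matrices, so $1-g$
is null on $\one$. Hence the fiber sequence
$\one[-1]\to\Phi_1\to\one$ splits.

The structure map $e\colon R\to\one$ is $g$-invariant. It therefore
induces a map $\bar e\colon\Phi\to\one[-1]$, whose composite with
$R[-1]\to\Phi$ is $e[-1]$. The restriction of $\bar e\bar u$ to
$\one[-1]$ is the element $q=eu$ of $GW(F)$.

Over $L$, the spectrum $R$ is the sum of $p$ copies of $\one$, permuted
cyclically by $g$. Each component of $u$ is invertible, since it comes
from a collapse map $\P^1\to\P^1/\A^1$. The components are equal because
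$gu=u$. In particular, $q$ has rank $\pm p$.

\smallskip
\emph{Step 3: the choice of a splitting.}
The group $K^M_2(k(t))$ is an extension of a sum of copies of $k^\times$
by $K^M_2(k)$, so it is divisible. By (E), $\pi_{1,0}(\one)$ is killed by
$2$. Since $q$ is the sum of an odd integer and a nilpotent element, it
acts bijectively on this group.

Let $\iota\colon\one\to\Phi_1$ be a splitting. Then
$\bar e\bar u\iota\in\pi_{1,0}(\one)$. We may change $\iota$ by any map
$\delta\colon\one\to\one[-1]$, and this changes $\bar e\bar u\iota$ by
$q\delta$. Hence we can choose $\iota$ so that $\bar e\bar u\iota=0$.

\smallskip
\emph{Step 4: the construction of $N$.}
Let $\Phi_1\to\one[-1]$ be the projection with fiber $\iota$. Let
$\alpha\colon N_0\to\one[-1]$ be its composite with $N_0\to\Phi_1$, and
put $N_1=\fib(\alpha)$. Then
\[
N_1\simeq\fib(\bar u\iota\colon\one\to\Phi).
\]
By Step 3, $\bar e$ factors through $\cofib(\bar u\iota)=N_1[1]$. This
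gives a map $\beta\colon N_1\to\one[-2]$, and we put $N=\fib(\beta)$. Two
applications of Theorem~\ref{thm:kill} show that $N$ is admissible and
that $K_0(N)\simeq K_0(N_0)\simeq\Z/p$.

It remains to check that $\beta_L$ is an equivalence. Since $g$ permutes
the summands of $R_L$ cyclically, there is a fiber sequence
\[
\one[-1]\longrightarrow\Phi_L\longrightarrow\one .
\]
Here the first map comes from the inclusion of one summand of $R_L[-1]$,
and the second from the projection onto one summand of $R_L$. The
composite of $\bar u\iota$ with the second map is a component of $u$, so
it is invertible. Consequently $\one[-1]\to\cofib(\bar u\iota)_L$ is an
equivalence. Its composite with the map induced by $\bar e$ is the
identity. Hence $\beta_L$ is an equivalence and $N_L=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
Apply Proposition~\ref{prop:admissible} to the spectrum $N$ of
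Proposition~\ref{prop:N}. We get a pointed smooth affine hypersurface $V$
with $K_0(V)\simeq\Z\oplus\Z/p$ and $\wt{V_L}=0$. By (B), the space
$\T^m\wedge V_L$ is $\A^1$-contractible for some $m$. By (C), we may
replace $V$ by a hypersurface over $F$ equivalent to $\T^m\wedge V$. This
does not change $K_0(V)$.
\end{proof}

\section{Failure of invariance for disconnected groups}\label{sec:failure}

\subsection{Groups of prime order}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $V\subset\A^n_F$ be as in Theorem~\ref{thm:form}, with equation
$P(t,x)\in k[t,x_1,\dots,x_n]$. For a non-zero polynomial $b\in tk[t]$,
put
\[
B=\Spec k[t,b(t)^{-1}],\qquad B'=\Spec k[\theta,b(\theta^p)^{-1}].
\]
The group $G=\mu_p$ acts on $B'$ by scaling $\theta$, and $B'\to B$ is a
$G$-torsor. Let $\sV=\{P=0\}\subset B\times\A^n$ and
$\sV'=\sV\times_BB'$. By (B), we can choose $b$ so that $\sV\to B$ is
smooth and $\sV'\to B'$ is an equivalence in $\SH(B')$. This has two
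consequences. First, $[\sV']\to[B']$ is an equivalence in $\SH(k)$.
Second, every closed fiber of $\sV\to B$ is stably contractible, being a
closed fiber of $\sV'\to B'$. So Lemma~\ref{lem:fibers} gives
\begin{equation}\label{eqn:family}
\pi_0\cofib\big(K(B)\to K(\sV)\big)\simeq K_0(V)/K_0(F)\simeq\Z/p .
\end{equation}

For $m\ge0$, consider the hypersurface
\begin{equation}\label{eqn:X}
X_m=\Big\{P(\theta^p,x)=\big(y\,b(\theta^p)-1\big)w+
\sum_{i=1}^mu_iv_i\Big\}\subset\A^{n+3+2m}_k ,
\end{equation}
where $G$ scales $\theta$ and fixes the other coordinates. This is the
hypersurface of Lemma~\ref{lem:basic} for the affine space $A$ with
coordinates $(\theta,y,x,u)$, the function $s=P(\theta^p,x)$, and
\[
Y=\{y\,b(\theta^p)-1=u_1=\dots=u_m=0\}\simeq B'\times\A^n,
\qquad Y_0\simeq\sV' .
\]
Therefore $X_m$ is smooth and $\wt{X_m}=0$. By (C), we have
$X_m\simeq\T^m\wedge X_0$. By (B), this is $\A^1$-contractible for
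$m\gg0$. We fix such an $m$ and put $X=X_m$. This proves (1).

The fixed locus is given by $\theta=0$. As $b(0)=0$, the equation
\eqref{eqn:X} becomes $w=\sum u_iv_i-P(0,x)$ there. This proves (2).

For (3), the projection $\pi\colon X\to A$ is equivariant and transverse
to $Y$. It thus induces a map of localization sequences
\[
\xymatrix{
K^G(Y)\ar[r]\ar[d] & K^G(A)\ar[r]\ar[d] & K^G(A\setminus Y)\ar[d]\\
K^G(\pi^{-1}Y)\ar[r] & K^G(X)\ar[r] & K^G(X\setminus\pi^{-1}Y).}
\]
The right vertical map is an equivalence by homotopy invariance. Since
$G$ acts freely on $B'$ and $\sV'$, homotopy invariance identifies the
left vertical map with $K(B)\to K(\sV)$. Hence
\begin{equation}\label{eqn:cofiber}
\cofib\big(K^G(k)\to K^G(X)\big)\simeq\cofib\big(K(B)\to K(\sV)\big).
\end{equation}
A fixed point of $X$ splits off $K^G(k)$. By \eqref{eqn:family}, we get
$K^G_0(X)\simeq R(G)\oplus\Z/p$ as $R(G)$-modules. A character of $G$ acts
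on $\Z/p$ by an automorphism of order dividing $p$, hence trivially. So
$I_G$ annihilates this summand.
\end{proof}

\begin{remk}
The ideal $I_G$ acts as zero on all homotopy groups of
\eqref{eqn:cofiber}, since it acts through $K_0(B)=\Z$. This cofiber is
therefore unchanged by derived completion, and it remains non-zero modulo
$p$. So neither the hypothesis on the group in part (2) of
\cite[Corollary~1.3]{KN}, nor the inversion of the Bott element in part
(3), can simply be omitted. By the derived completion theorem
\cite[Theorem~1.4]{KN}, it also follows that the map of motivic Borel
spaces $X_G\to B_G$ is not an $\A^1$-weak equivalence, although $X$ is
$\A^1$-contractible. This is the step of the topological argument which
has no algebraic analogue.
\end{remk}

\begin{remk}
The quotient $X/G$ is the smooth hypersurface obtained by writing $t$ for
$\theta^p$ in \eqref{eqn:X}. The same localization argument gives
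$K_0(X/G)\simeq\Z\oplus\Z/p$. So a smooth quotient of an
$\A^1$-contractible variety by a finite group need not be
$\A^1$-contractible. In contrast, for $k=\C$ the space $X(\C)/G$ is
contractible by Oliver's solution of the Conner conjecture \cite{Ol}.
\end{remk}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:connected} gives $(1)\Rightarrow(2)$, and
$(2)\Rightarrow(3)$ is clear. Suppose that $G$ is disconnected. We show
that (3) fails.

Let $\Pi$ be the group of components of $G$, and let $C\subset\Pi$ be a
subgroup of prime order $p$. Let $X$ be the $C$-scheme of
Theorem~\ref{thm:example}, with a fixed point $o$. Let $\xi$ generate the
kernel $\Z/p$ of $o^*\colon K^C_0(X)\to R(C)$. Put
\[
Z=\{\varphi\colon\Pi\to X\mid
\varphi(c\gamma)=c\varphi(\gamma)\text{ for } c\in C,\ \gamma\in\Pi\},
\]
with $\Pi$ acting by right translation. As a scheme, $Z$ is a product of
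copies of $X$. So it is smooth, affine and $\A^1$-contractible. We let
$G$ act on $Z$ through $\Pi$.

Let $\mathrm{ev}\colon Z\to X$ be evaluation at $1$. Define
$j\colon X\to Z$ by $j(x)(\gamma)=\gamma x$ for $\gamma\in C$ and
$j(x)(\gamma)=o$ otherwise. Both maps are $C$-equivariant. Set
\[
\eta=\operatorname{Ind}_C^\Pi(\mathrm{ev}^*\xi)\in K^\Pi_0(Z).
\]
For a $C$-vector bundle $\sE$ on $X$, the fiber of
$\operatorname{Ind}_C^\Pi(\mathrm{ev}^*\sE)$ at $\varphi$ is the space of
$C$-equivariant lifts of $\varphi$ to $\sE$. Its pull-back along $j$ is
therefore the direct sum of $\sE$ and the constant bundle whose fiber is
the space of $C$-maps from $\Pi\setminus C$ to $\sE_o$. The second summand
depends additively on the representation $\sE_o$. Since $o^*\xi=0$, we
conclude that $j^*\eta=\xi$ in $K^C_0(X)$.

Every component of $G$ contains an element of finite order. Indeed, it
contains a semisimple element, and the closed subgroup generated by this
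element is the product of a torus and a finite group. Hence there is a
finite cyclic subgroup $C'\subset G$ mapping onto $C$. The kernel of
$C'\to C$ acts trivially on $X$, and its characters extend to $C'$.
Decomposing vector bundles under this kernel, we get
\[
K^{C'}_0(X)\simeq R(C')\otimes_{R(C)}K^C_0(X)\simeq
R(C')\oplus\big(R(C')\otimes_{R(C)}\Z/p\big).
\]
Project onto the second summand and apply the augmentation of $R(C')$.
Composing with $j^*\colon K^G_0(Z)\to K^{C'}_0(X)$ gives a homomorphism
\[
\psi\colon K^G_0(Z)\longrightarrow\Z/p .
\]
It vanishes on $I_GK^G_0(Z)$ and on the image of $R(G)$, and it sends the
inflation of $\eta$ to a generator. So $\psi$ extends to a non-zero
homomorphism on $\wh{K^G_0(Z)}$ which vanishes on the image of
$\wh{R(G)}$. Thus (3) fails for $Z$.
\end{proof}

\end{document}
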